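\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Circle}{\mathbb{S}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DiffSstar}{\mathrm{Diff}_{1}^{\infty}(\mathbb{S})}
\newcommand{\Dstar}[1]{\mathcal{D}_{1}^{#1}(\mathbb{S})}
\newcommand{\HH}[1]{H^{#1}(\mathbb{S})}
\newcommand{\HHzero}[1]{H^{#1}_{0}(\mathbb{S})}
\newcommand{\HHhat}[1]{\hat{H}^{#1}_{0}(\mathbb{S})}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}

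\begin{document}

\title{The spray of a vorticity model equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D05, 58B25, 35Q35}
\keywords{Constantin--Lax--Majda equation, geodesic spray, Hilbert transform,
divided differences}

\begin{abstract}
We give a short proof of the theorem of Escher, Kolev and Wunsch that the
modified Constantin--Lax--Majda equation is, in Lagrangian coordinates, a smooth
ordinary differential equation on the circle diffeomorphisms of class $H^{k}$,
$k\ge 2$. Conjugating the Hilbert transform by a diffeomorphism adds to it an
integral operator whose kernel is the logarithm of a divided difference. This
divided difference lies in a Banach algebra, so that no higher derivative has to
be computed or estimated. The argument shows that the spray is real analytic.
\end{abstract}

\maketitle

% ----------------------------------------------------------------

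\section{Introduction}
\label{sec:introduction}

The vorticity of an ideal fluid in three dimensions is both transported and
stretched by a velocity field which depends on it in a non-local way.
Constantin, Lax and Majda \cite{CLM85} modelled the stretching in one dimension
by means of the Hilbert transform $H$. De Gregorio \cite{DeG90} restored the
transport term, and Okamoto, Sakajo and Wunsch \cite{OSW08} gave the two effects
independent weights. On the circle $\Circle=\R/\Z$ this leads to the
\emph{modified CLM equation}
\begin{equation}\label{eq:mCLM}
    \omega_t + u\,\omega_x + a\,u_x\,\omega = 0,\qquad \omega = Hu_x,
    \qquad u(t,0)=0,
\end{equation}
with a real parameter $a$. For $a=2$, Wunsch \cite{Wun10} recognized in it the
geodesic equation of the right-invariant $\dot H^{1/2}$ metric.

Escher, Kolev and Wunsch \cite{EKW12} showed that the method of Ebin and Marsden
\cite{EM70} applies to \eqref{eq:mCLM} for every $a$. Their main theorem states
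that the equation is equivalent to a \emph{smooth} second order vector field,
the spray, on the group $\Dstar{k}$ of $H^k$ diffeomorphisms fixing a point. The
aim of this paper is to give a simpler proof of that result, which is
Theorem~\ref{thm:main} below, and of its consequence for the Cauchy problem.

\begin{thm}[{\cite[Theorem 1.1]{EKW12}}]\label{thm:CP}
For every $a\in\R$ and every integer $k\ge2$ there are $\delta_k,T_k>0$ with the
following property. If $\omega_0\in\HH{k-1}$ has mean zero and
$\norm{\omega_0}_{H^{k-1}}<\delta_k$, then \eqref{eq:mCLM} has exactly one
solution
\begin{equation*}
    \omega\in C\big((-T_k,T_k),\HH{k-1}\big)\cap C^1\big((-T_k,T_k),\HH{k-2}\big)
\end{equation*}
with $\omega(0)=\omega_0$.
\end{thm}

This consequence can also be reached by energy estimates, see \cite{OSW08} and
\cite[Proposition 3.1]{HQS26}, but these do not give the smoothness of the spray.
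The difficulty there is that the operator $R_\varphi f=f\circ\varphi$ is not even
norm continuous in $\varphi$, whereas the conjugate $R_\varphi\Lambda
R_\varphi^{-1}$ of $\Lambda=H\partial_x$ has to be smooth. Two methods have been
used for non-local inertia operators of this kind.
\begin{itemize}
  \item In \cite{EKW12}, the G\^ateaux derivatives of all orders are computed by
  a recursion, and their multilinear Fourier symbols are put in closed form and
  estimated. This approach was extended to large classes of operators in
  \cite{EK14,BEK15,BBCEK20}.
  \item In \cite{BHM20}, fractional Sobolev metrics are treated by means of the
  perturbation theory for the functional calculus of sectorial operators
  developed in \cite{BBHM22}.
\end{itemize}

We use instead the identity
\begin{equation}\label{eq:kernel}
    (R_\varphi HR_\varphi^{-1}f)(x)=(Hf)(x)+\frac1\pi\int_{\Circle}
    \log\abs{\frac{e^{2\pi i\varphi(x)}-e^{2\pi i\varphi(y)}}
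    {e^{2\pi ix}-e^{2\pi iy}}}\,f'(y)\,dy .
\end{equation}
The finite geometric series shows that the divided difference of an $H^k$
function is of class $H^{k-1/2}$ on the two-dimensional torus. Since $k-1/2>1$,
this space is a Banach algebra. The kernel in \eqref{eq:kernel} is thus obtained
from $\varphi$ by an exponential, a bounded linear map and a logarithm, and so it
is an analytic function of $\varphi$. Besides calculus in Banach spaces, the
proof needs only the standard algebra properties of Sobolev spaces.

The ingredients have a history. The comparison of the kernel of $H$ with that of
its conjugate by a smooth diffeomorphism is due to Segal \cite{Seg81}, see also
\cite[Section 6.8]{PS86}. Logarithms of divided differences go back to Grunsky;
for logarithmic kernels in the study of circle homeomorphisms, see \cite{FVW26}.
Writing a singular integral as $H$ plus a remainder controlled by divided
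differences is standard for vortex sheets \cite{Amb03}. The analyticity of the
conjugated Hilbert transform is known in rougher settings, by deeper methods, from
the work of Coifman and Meyer \cite{CM79} ($\log\varphi_x\in\mathrm{BMO}$) and of
Liu and Shen \cite{LS26} (quasisymmetric $\varphi$). None of these results is used
below. Our contribution is to place the kernel in the algebra $H^{k-1/2}$ and to
deduce the theorem of \cite{EKW12} from this fact.

The paper is organized as follows. Section~\ref{sec:settings} fixes the notation.
In Section~\ref{sec:euler} we rewrite \eqref{eq:mCLM} in terms of the velocity.
Section~\ref{sec:flow} contains the main theorem and reduces it to the analyticity
of $R_\varphi HR_\varphi^{-1}$. The facts we need about composition are proved in
Appendix~\ref{sec:composition}, and the argument outlined above is carried out in
Appendix~\ref{sec:kernel}.

% ----------------------------------------------------------------

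\section{Settings}
\label{sec:settings}

Throughout, $a\in\R$, $k\ge2$ is an integer, and $J$ is an open interval
containing $0$. We write $\e_n(x)=e^{2\pi inx}$, $\e=\e_1$ and $D=d/dx$.
\emph{Analytic} means real analytic between open subsets of real Banach spaces.
Bounded multilinear maps and compositions of analytic maps are analytic, and
analytic maps are $C^\infty$ with analytic derivatives.

On $\Torus^d=(\R/\Z)^d$ we use the norms
$\norm{F}_{H^s}^2=\sum_{n\in\Z^d}(1+\abs{n}^2)^s\vert\hat F(n)\vert^2$. For
$s>d/2$, the space $H^s(\Torus^d)$ embeds in $C(\Torus^d)$ and is, up to an
equivalent norm, a Banach algebra. In particular $F\mapsto\exp F$ is analytic on
it. We also recall the following classical fact.

\begin{lem}\label{lem:algebra}
For $s>d/2$, the maps $F\mapsto1/F$ and $F\mapsto\log F$ are analytic from the
open set of positive functions in $H^s(\Torus^d)$ to $H^s(\Torus^d)$.
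\end{lem}

\begin{proof}
We repeat Gelfand's proof of the Wiener--L\'evy theorem. Let $\chi$ be a
character of $H^s(\Torus^d,\C)$. The norm of $\e(x_j)^n$ grows polynomially as
$n\to\pm\infty$, so $\abs{\chi(\e(x_j))}=1$. Thus $\chi$ is a point evaluation on
trigonometric polynomials, and by density everywhere. The spectrum of $F$ is
therefore its range, and $1/F$ and $\log F$ belong to the algebra when $F>0$.
Analyticity at $F$ follows from the power series of $(1+G/F)^{-1}$ and
$\log(1+G/F)$.
\end{proof}

The Hilbert transform is defined by $H\e_n=-i\operatorname{sgn}(n)\,\e_n$. It is
skew-symmetric, commutes with $D$, and satisfies $H^2m=-m$ when $m$ has mean zero.
For $j\ge0$, let
\begin{align*}
    \HHzero{j+1}&=\set{u\in\HH{j+1};\ u(0)=0},\\
    \HHhat{j}&=\set{m\in\HH{j};\ \hat m(0)=0}.
\end{align*}
Both $D$ and $\Lambda=HD$ are isomorphisms from the first space onto the second,
with
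\begin{equation}\label{eq:inverse}
    (D^{-1}m)(x)=\int_0^xm(y)\,dy,\qquad \Lambda^{-1}=-D^{-1}H .
\end{equation}

The orientation-preserving $H^k$ diffeomorphisms of $\Circle$ which fix $0$ (the
point $1$ of the unit circle) are identified with their lifts. They form the open
subset
\begin{equation*}
    \Dstar{k}=\set{\id+f;\ f\in\HHzero{k},\ f_x>-1}
\end{equation*}
of $\id+\HHzero{k}$. For $\varphi\in\Dstar{k}$ and $0\le j\le k$, the operator
$R_\varphi$ is an automorphism of $\HH{j}$ (Lemma~\ref{lem:composition}). For any
operator $K$, linear or not, we put $K_\varphi=R_\varphi\circ K\circ
R_\varphi^{-1}$.

\begin{rem}\label{rem:polynomial}
Let $g$ be a trigonometric polynomial. Since
$\e_n\circ\varphi=\e_n\exp\big(2\pi in(\varphi-\id)\big)$, the map
$\varphi\mapsto g\circ\varphi$ is analytic from $\Dstar{k}$ to $H^k(\Circle,\C)$.
Its derivative in the direction $v$ is $(g_x\circ\varphi)\,v$.
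\end{rem}

% ----------------------------------------------------------------

\section{The Euler equation for the velocity}
\label{sec:euler}

For $u\in\HHzero{k}$, put $\omega=\Lambda u$ and $N(u)=u\omega_x+au_x\omega$. Then
$N(u)\in\HHhat{k-2}$, because
\begin{equation*}
    \int_\Circle N(u)\,dx=(a-1)\int_\Circle u_x\,Hu_x\,dx=0 .
\end{equation*}
Moreover $uu_x\in\HHzero{k-1}$. Hence
\begin{equation*}
    S(u):=\Lambda^{-1}\set{[\Lambda,u]u_x-a(\Lambda u)u_x}=uu_x-\Lambda^{-1}N(u)
\end{equation*}
defines a continuous quadratic map from $\HHzero{k}$ to $\HHzero{k-1}$. By
\eqref{eq:inverse} we have $DS(u)=u_x^2+uu_{xx}+HN(u)$. As $u_{xx}=-H\omega_x$,
this reads
\begin{equation}\label{eq:DS}
    DS(u)=u_x^2+aH(u_x\omega)-[u,H]\,\omega_x .
\end{equation}
For $a=2$, the equation was differentiated in this way in \cite{BKP16} to study
blow-up.

We call $u$ a \emph{solution} of \eqref{eq:mCLM} on $J$ if
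\begin{equation*}
    u\in C\big(J,\HHzero{k}\big)\cap C^1\big(J,\HHzero{k-1}\big)
\end{equation*}
and $\Lambda u_t+N(u)=0$. In terms of $\omega=\Lambda u$, this is exactly the
class in Theorem~\ref{thm:CP}. Applying $\Lambda^{-1}$, we see that the equation
is equivalent to
\begin{equation}\label{eq:Euler}
    u_t+uu_x=S(u).
\end{equation}

\begin{rem}
We recall from \cite[Theorem 3.1]{EKW12} why \eqref{eq:Euler} is a geodesic
equation. Let $B$ be the symmetric bilinear map with $B(u,u)=\Lambda^{-1}N(u)$.
Along a path with $\varphi_t=u\circ\varphi$ in the group $\DiffSstar$ of smooth
elements of $\Dstar{k}$, set
\begin{equation*}
    \nabla_t(w\circ\varphi)
    =\Big(w_t+\tfrac12(uw_x-u_xw)+B(u,w)\Big)\circ\varphi .
\end{equation*}
This is a right-invariant symmetric connection, and $\nabla_t\varphi_t=0$ is
\eqref{eq:Euler}. If $a=2$, integration by parts gives
$2\int w\,\Lambda B(u,w)\,dx=\int(u_xw-uw_x)\Lambda w\,dx$. The connection then
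preserves the right-invariant metric defined by $\int w\Lambda w\,dx$.
\end{rem}

% ----------------------------------------------------------------

\section{The spray on \texorpdfstring{$\Dstar{k}$}{Sobolev diffeomorphisms}}
\label{sec:flow}

The \emph{flow} of $u\in C(J,\HHzero{k})$ is the solution of
$\varphi_t=u\circ\varphi$, $\varphi(0)=\id$. It belongs to $C^1(J,\Dstar{k})$ by
Lemma~\ref{lem:flow}. The following is \cite[Theorem 4.2]{EKW12}, with analyticity
in place of smoothness.

\begin{thm}\label{thm:main}
Let $a\in\R$ and let $k\ge2$ be an integer.
\begin{enumerate}
  \item Let $\varphi$ be the flow of $u\in C(J,\HHzero{k})$ and let
  $v=u\circ\varphi$. Then $u$ solves \eqref{eq:mCLM} if and only if $(\varphi,v)$
  is a $C^1$ curve in $\Dstar{k}\times\HHzero{k}$ with
  \begin{equation}\label{eq:ODE}
      \varphi_t=v,\qquad v_t=S_\varphi(v).
  \end{equation}
  \item The spray $\Phi(\varphi,v)=(v,S_\varphi(v))$ is an analytic map
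  \begin{equation*}
      \Phi:\Dstar{k}\times\HHzero{k}\to\HHzero{k}\times\HHzero{k}.
  \end{equation*}
\end{enumerate}
\end{thm}

We first derive part (1) and the existence results from part (2), whose proof does
not depend on them.

\begin{proof}[Proof of part \textup{(1)}]
The map $(t,x)\mapsto(t,\varphi(t,x))$ is a $C^1$ diffeomorphism of
$J\times\Circle$. Under either condition, one of $u$ and $v$ is a $C^1$ function
of $(t,x)$. Hence both are, and $v_t=(u_t+uu_x)\circ\varphi$ at every point. So
\eqref{eq:Euler} holds pointwise if and only if \eqref{eq:ODE} does. In that case
\begin{equation*}
    u(t)=u(0)+\int_0^t\big(S(u)-uu_x\big)\,d\tau,\qquad
    v(t)=v(0)+\int_0^tS_\varphi(v)\,d\tau .
\end{equation*}
The first integrand is continuous in $\HHzero{k-1}$, and by part (2) the second is
continuous in $\HHzero{k}$. This gives the required time regularity of both $u$
and $v$.
\end{proof}

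By part (2), the Picard--Lindel\"of theorem applies near $(\id,0)$, and we recover
\cite[Corollary 4.4]{EKW12}.

\begin{cor}\label{cor:ODE}
There are $\delta_k,T_k>0$ such that, whenever $u_0\in\HHzero{k}$ and
$\norm{u_0}_{H^k}<\delta_k$, system \eqref{eq:ODE} has exactly one solution
$(\varphi,v):(-T_k,T_k)\to\Dstar{k}\times\HHzero{k}$ starting at $(\id,u_0)$. It
is a $C^\infty$ function of $(t,u_0)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:CP}]
After decreasing $\delta_k$, we may apply Corollary~\ref{cor:ODE} to
$u_0=\Lambda^{-1}\omega_0$. By Lemma~\ref{lem:composition}, the field
$u=v\circ\varphi^{-1}$ is continuous in $\HHzero{k}$, and its flow is $\varphi$.
By part (1) it solves \eqref{eq:mCLM}. Again by part (1), any other solution with
the same initial value gives a solution of \eqref{eq:ODE} starting at $(\id,u_0)$,
and so it equals $v\circ\varphi^{-1}$.
\end{proof}

Part (2) rests on the next result, which is proved in Appendix~\ref{sec:kernel}.

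\begin{prop}[Analyticity of the conjugate of the Hilbert transform]\label{prop:H}
The map $\varphi\mapsto H_\varphi$ is analytic from $\Dstar{k}$ to
$\mathcal{L}(\HH{k-1})$.
\end{prop}

\begin{proof}[Proof of part \textup{(2)} of Theorem~\ref{thm:main}]
Let $(\varphi,v)\in\Dstar{k}\times\HHzero{k}$ and $u=v\circ\varphi^{-1}$. Denote
by $H'_\varphi[v]\in\mathcal{L}(\HH{k-1})$ the derivative of $H_\varphi$ in the
direction $v$. It is analytic in $(\varphi,v)$ by Proposition~\ref{prop:H}. As in
\cite[Proposition 4.5]{EKW12}, this derivative accounts for the commutator.
Indeed, let $g$ be a trigonometric polynomial and differentiate the identity
$H_\varphi(g\circ\varphi)=(Hg)\circ\varphi$ in the direction $v$. By
Remark~\ref{rem:polynomial},
\begin{equation*}
    H'_\varphi[v](g\circ\varphi)+H_\varphi\big((ug_x)\circ\varphi\big)
    =(uHg_x)\circ\varphi,
\end{equation*}
that is,
\begin{equation}\label{eq:commutator}
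    H'_\varphi[v](g\circ\varphi)=\big([u,H]\,g_x\big)\circ\varphi .
\end{equation}
As functions of $g$, both sides are bounded linear maps from $\HH{k-1}$ to
$L^2(\Circle)$. So \eqref{eq:commutator} holds for all $g\in\HH{k-1}$, and in
particular for $g=\omega=\Lambda u$.

Now put
\begin{equation*}
    p=u_x\circ\varphi=v_x/\varphi_x,\qquad w=\omega\circ\varphi=H_\varphi p .
\end{equation*}
Since $S_\varphi(v)=S(u)\circ\varphi\in\HHzero{k-1}$, the chain rule together with
\eqref{eq:DS} and \eqref{eq:commutator} gives
\begin{equation}\label{eq:spray}
    D\big(S_\varphi(v)\big)
    =\varphi_x\Big(p^2+aH_\varphi(pw)-H'_\varphi[v]\,w\Big).
\end{equation}
By Lemma~\ref{lem:algebra} and Proposition~\ref{prop:H}, the functions $p$ and
$w$, and then the whole right-hand side, are analytic in $(\varphi,v)$ with values
in the algebra $\HH{k-1}$. The left-hand side has mean zero, so these values lie
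in the closed subspace $\HHhat{k-1}$. Applying the bounded operator
$D^{-1}:\HHhat{k-1}\to\HHzero{k}$ completes the proof.
\end{proof}

Since $\Lambda_\varphi v=H_\varphi(v_x/\varphi_x)$, Proposition~\ref{prop:H} also
gives the regularity of the metric.

\begin{cor}
The weak Riemannian metric
$\langle v_1,v_2\rangle_\varphi=\int_\Circle v_1\,(\Lambda_\varphi
v_2)\,\varphi_x\,dx$ is analytic on $\Dstar{k}$.
\end{cor}

\begin{rem}
Only the first derivative of $H_\varphi$ had to be identified, and its boundedness
came from Proposition~\ref{prop:H} without a commutator estimate.
Formula~\eqref{eq:spray} also makes it unnecessary to invert $\Lambda_\varphi$. On
the other hand, the argument uses the explicit kernel of $H$. It does not replace
the methods of \cite{EK14,BBCEK20,BHM20} for general inertia operators.
\end{rem}

% ----------------------------------------------------------------

\appendix

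\section{Composition and flows}
\label{sec:composition}

The two lemmas of this appendix are well known, see \cite{EM70,BB74}. In one
dimension they follow from short inductions. Let $G^1$ be the group of
orientation-preserving $C^1$ diffeomorphisms of $\Circle$ fixing $0$, with the
$C^1$ topology, and let $G^j=\Dstar{j}$ for $j\ge2$. Thus, for $j\ge1$, the set
$G^{j+1}$ consists of the $\varphi\in G^1$ with $\varphi_x\in\HH{j}$, and its
topology is that of $\varphi_x$ in $\HH{j}$.

\begin{lem}\label{lem:composition}
Let $j\ge1$ and $0\le i\le j$ be integers. Then $(f,\varphi)\mapsto f\circ\varphi$
is continuous from $\HH{i}\times G^j$ to $\HH{i}$, and
$\varphi\mapsto\varphi^{-1}$ is continuous from $G^j$ to $G^j$.
\end{lem}

\begin{proof}
We have $\norm{f\circ\varphi}_{L^2}^2\le\norm{1/\varphi_x}_{L^\infty}
\norm{f}_{L^2}^2$, and $\varphi\mapsto f\circ\varphi\in L^2$ is continuous when
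$f$ is continuous. The case $i=0$ follows by density. To pass from $i$ to
$i+1\le j$, use $(f\circ\varphi)_x=(f_x\circ\varphi)\,\varphi_x$ and the
continuity of multiplication on $L^2\times C^0$ if $i=0$, or on $H^i\times H^i$ if
$i\ge1$.

Inversion is continuous on $G^1$. If it is continuous on $G^j$, then
$(\varphi^{-1})_x=(1/\varphi_x)\circ\varphi^{-1}$ belongs to $\HH{j}$ and depends
continuously on $\varphi\in G^{j+1}$, by the first assertion.
\end{proof}

\begin{lem}\label{lem:flow}
The flow $\varphi$ of any $u\in C(J,\HHzero{k})$ belongs to $C^1(J,\Dstar{k})$.
\end{lem}

\begin{proof}
The functions $u$ and $u_x$ are continuous on $J\times\Circle$, and $u(t,0)=0$.
Hence the classical flow exists on $J$, belongs to $C(J,G^1)$, and satisfies
\begin{equation*}
    \varphi_x(t)=\exp\int_0^tu_x\circ\varphi\,d\tau .
\end{equation*}
Suppose that $\varphi\in C(J,G^j)$ with $1\le j\le k-1$. Then
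$u_x\circ\varphi\in C(J,\HH{j})$ by Lemma~\ref{lem:composition}, and the formula
gives $\varphi\in C(J,G^{j+1})$. By induction $\varphi\in C(J,G^k)$. Finally
$\varphi(t)=\id+\int_0^tu\circ\varphi\,d\tau$, where the integrand is continuous
in $\HHzero{k}$.
\end{proof}

% ----------------------------------------------------------------

\section{Proof of Proposition~\ref{prop:H}}
\label{sec:kernel}

For $g\in C^1(\Circle,\C)$, define the \emph{divided difference} $\Delta g$ on
$\Torus^2$ by
\begin{equation*}
    \Delta g(x,y)=\frac{g(x)-g(y)}{\e(x)-\e(y)}\quad(x\ne y),\qquad
    \Delta g(x,x)=\frac{g'(x)}{\e'(x)} .
\end{equation*}

\begin{lem}\label{lem:divided}
The operator $\Delta$ is bounded from $H^k(\Circle,\C)$ to
$H^{k-1/2}(\Torus^2,\C)$.
\end{lem}

\begin{proof}
Put $z=\e(x)$ and $\zeta=\e(y)$. We have $\Delta\e_0=0$ and, for $n\ge1$,
\begin{equation*}
    \Delta\e_n=\sum_{j=0}^{n-1}z^j\zeta^{n-1-j},\qquad
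    \Delta\e_{-n}=-(z\zeta)^{-n}\Delta\e_n .
\end{equation*}
So for every $n\in\Z$, the function $\Delta\e_n$ is, up to sign, a sum of
$\abs{n}$ distinct monomials $z^l\zeta^m$ with $l+m=n-1$ and
$\abs{l},\abs{m}\le\abs{n}$. The $\Delta\e_n$ are therefore mutually orthogonal in
$H^{k-1/2}$, and
\begin{equation*}
    \norm{\Delta\e_n}_{H^{k-1/2}}^2\le\abs{n}\,(1+2n^2)^{k-1/2}
    \le2^k\norm{\e_n}_{H^k}^2 .
\end{equation*}
This proves the bound for trigonometric polynomials. It extends by density, since
$g_j\to g$ in $H^k\subset C^1$ implies $\Delta g_j\to\Delta g$ pointwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
1) By Remark~\ref{rem:polynomial} and Lemma~\ref{lem:divided}, the function
$Q_\varphi=\Delta(\e\circ\varphi)$ is analytic in $\varphi\in\Dstar{k}$ with
values in $H^{k-1/2}(\Torus^2,\C)$. It has no zero off the diagonal because
$\varphi$ is injective on $\Circle$, and $\abs{Q_\varphi(x,x)}=\varphi_x(x)>0$.
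Since $k-1/2>1$, Lemma~\ref{lem:algebra} shows that
\begin{equation*}
    \varphi\mapsto L_\varphi:=\log\abs{Q_\varphi}
    =\tfrac12\log\big(Q_\varphi\overline{Q_\varphi}\big)
\end{equation*}
is analytic from $\Dstar{k}$ to $H^{k-1/2}(\Torus^2)$.

2) The expansion $\log\abs{1-\e}=-\sum_{n\ne0}\e_n/(2\abs{n})$ holds in
$L^2(\Circle)$. Comparing Fourier coefficients, we obtain for $g\in\HH{1}$
\begin{equation}\label{eq:log}
    (Hg)(x)=\frac1\pi\int_\Circle\log\abs{\e(x)-\e(y)}\,g'(y)\,dy .
\end{equation}
This holds at every $x$, as both sides are continuous. Let $f\in\HH{k-1}$. Apply
\eqref{eq:log} to $g=f\circ\varphi^{-1}$ at the point $\varphi(x)$ and substitute
$\varphi(y)$ for $y$. This gives
\begin{equation*}
    (H_\varphi f)(x)=\frac1\pi\int_\Circle
    \log\abs{\e(\varphi(x))-\e(\varphi(y))}\,f'(y)\,dy .
\end{equation*}
Subtracting \eqref{eq:log} with $g=f$, we arrive at \eqref{eq:kernel}, that is,
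\begin{equation*}
    H_\varphi=H+\frac1\pi\,T(L_\varphi),\qquad\text{where}\quad
    \big(T(K)f\big)(x)=\int_\Circle K(x,y)f'(y)\,dy .
\end{equation*}

3) The $l$-th Fourier coefficient of $T(K)f$ is
$\sum_m\hat K(l,m)\widehat{f'}(-m)$. By the Cauchy--Schwarz inequality, and since
$k\ge2$,
\begin{equation*}
    \norm{T(K)f}_{H^{k-1}}\le\norm{K}_{H^{k-1}}\norm{f'}_{L^2}
    \le2\pi\norm{K}_{H^{k-1/2}}\norm{f}_{H^{k-1}} .
\end{equation*}
Thus $T$ is a bounded linear map from $H^{k-1/2}(\Torus^2)$ to
$\mathcal{L}(\HH{k-1})$. By steps 1) and 2), the map $\varphi\mapsto H_\varphi$ is
analytic.
\end{proof}

% ----------------------------------------------------------------

\end{document}
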